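\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\al}{\alpha}
\newcommand{\lam}{\lambda}
\newcommand{\Del}{\Delta}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Mean field games with congestion by the maximum principle]
{Existence for stationary mean field games with congestion by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gomes and Mitake on smooth solutions
of stationary mean field games with a quadratic Hamiltonian and singular
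congestion. The density is bounded from below by evaluating the system at one
point, and a single calculus lemma bounds the gradients of both unknowns.
A fixed point argument in $C^1$ then gives a solution in any dimension.
Existence requires no monotonicity of the potential, and uniqueness requires
no strict monotonicity.
\end{abstract}

\maketitle

\section{Introduction}

Mean field games, which originate in the work of Lasry and Lions \cite{LL} and
of Huang, Malham\'e and Caines \cite{HMC}, describe equilibria among a
continuum of optimizing agents. In models with congestion, the price of motion
depends on the local density, and the equations become singular where the
density vanishes. Gomes and Mitake \cite{GM} showed that the stationary model
with a quadratic Hamiltonian nevertheless has smooth solutions. The purpose of
this note is to prove their theorem in a more elementary way.

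The state space is the torus $\T^d=\R^d/\Z^d$, $d\ge1$. An agent chooses the
drift $v$ in $dX=v\,dt+\sqrt2\,dW_t$ and pays the running cost
$\frac12m^\al|v+b|^2+V(x,m)$, discounted at rate one. Here $m$ is the density
of the population, $\al$ is the congestion exponent, $-b$ is a preferred
velocity, and $V$ is a potential. Agents leave at rate one and are replaced by
uniformly distributed newcomers. In equilibrium, the value function $u$ and
the density $m$ satisfy
\begin{align}
u-\Del u+\frac{|Du|^2}{2m^\al}+b(x)\cdot Du&=V(x,m) &&\text{in }\T^d,
\label{HJ}\\
m-\Del m-\Div(m^{1-\al}Du)-\Div(mb)&=1 &&\text{in }\T^d.
\label{FP}
\end{align}
By a \emph{classical solution} we mean a solution with $u,m\in C^2(\T^d)$ and
$m>0$. We prove the following result.

\begin{thm}\label{thm:main}
Suppose that
\begin{itemize}
\item[{\rm(A1)}] $0\le\al<1${\rm;}
\item[{\rm(A2)}] $V\in C^\infty(\T^d\times(0,\infty))$ is bounded{\rm;}
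\item[{\rm(A3)}] $b\in C^\infty(\T^d;\R^d)$.
\end{itemize}
Then \eqref{HJ}--\eqref{FP} has a solution with $u,m\in C^\infty(\T^d)$ and
$m>0$. If $V$ is non-decreasing in $m$, there is no other classical solution.
\end{thm}

This contains \cite[Theorem 1.1]{GM}, where $V$ is also assumed to have bounded
derivatives, to be non-decreasing in $m$ for existence, and to be strictly
increasing in $m$ for uniqueness.

The proof in \cite{GM} tests both equations with negative powers of $m$, chosen
so that the terms containing $\Del u$ cancel. This bounds $1/m$ in $L^r$,
uniformly as $r\to\infty$. Regularity then comes from an estimate of Amann and
Crandall \cite{AC}, energy estimates for $m$, and bootstrapping. The solution
is constructed by continuation, for which the linearized system has to be
inverted. Evangelista and Gomes \cite{EG} later treated a class of subquadratic
Hamiltonians, again by integral bounds on $1/m$ and continuation. For
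time-dependent problems with congestion, see \cite{GV} for smooth solutions in
short time and \cite{AP,Gr} for weak solutions.

We keep from \cite{GM} the idea of eliminating $\Del u$ between the two
equations, but we carry it out at a minimum point of $m$. There the
Fokker--Planck equation sees $u$ only through $\Del u$, and the
Hamilton--Jacobi equation bounds $\Del u$ from the correct side. This gives the
lower bound on $m$ in a few lines. All the remaining estimates come from one
lemma, applied first to $u$ and then to $m/\max m$. The lemma is a gradient
bound of a classical type, and we prove it by the doubling of variables of
Ishii and Lions \cite{IL} (see \cite{LN} for general results on the torus).
Finally, we replace continuation by a fixed point theorem, a common tool for
mean field games (see, for instance, \cite{AP}). As a result, we need neither
the linearized system nor a-priori bounds beyond $C^1$.

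Section \ref{sec:ape} contains the a-priori estimates, which use only calculus.
Existence is proved in Section \ref{sec:exist}, where we quote the
Leray--Schauder alternative and basic facts about $1-\Del$ in Sobolev spaces.
Appendix \ref{sec:unique} deals with uniqueness.

\section{A-priori Estimates}\label{sec:ape}

We assume (A1)--(A3) from now on, and set $M:=\sup|V|$. For $0\le\lam\le1$,
consider the system
\begin{align}
u-\Del u+\lam\Big(\frac{|Du|^2}{2m^\al}+b\cdot Du-V(x,m)\Big)&=0,
\label{HJl}\\
m-\Del m-\Div(m^{1-\al}Du)-\lam\Div(mb)&=1,
\label{FPl}
\end{align}
which is \eqref{HJ}--\eqref{FP} when $\lam=1$. For a classical solution,
\eqref{FPl} reads
\begin{equation}\label{expanded}
\Del m=m-1-m^{1-\al}\Del u-\lam m\Div b
-\big((1-\al)m^{-\al}Du+\lam b\big)\cdot Dm .
\end{equation}
The constants $C$, $C_0$ below depend only on $d$, $\al$, $M$, $\|b\|_\infty$
and $\|\Div b\|_\infty$, and not on $\lam$ or on the solution.

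\begin{prop}\label{prop:lower}
Every classical solution of \eqref{HJl}--\eqref{FPl} satisfies $|u|\le M$,
$\int_{\T^d}m\,dx=1$, and
\[
m\ge\delta:=A^{-1/(1-\al)},\qquad\text{where}\quad
A:=1+2M+\tfrac12\|b\|_\infty^2+\|\Div b\|_\infty .
\]
\end{prop}

\begin{proof}
By \eqref{HJl}, $u\le\lam V$ at a maximum point of $u$ and $u\ge\lam V$ at a
minimum point. Hence $|u|\le M$. Integrating \eqref{FPl} gives $\int m=1$.
Since $\frac{|Du|^2}{2m^\al}+b\cdot Du\ge-\frac12m^\al|b|^2$, equation
\eqref{HJl} also gives
\[
-\Del u\le 2M+\tfrac12m^\al|b|^2\qquad\text{in }\T^d .
\]
Now evaluate \eqref{expanded} at a minimum point of $m$. There $Dm=0$ and
$\Del m\ge0$, and also $m\le1$, because $\int m=1$. Therefore, at that point,
\[
1\le m-m^{1-\al}\Del u-\lam m\Div b
\le 2Mm^{1-\al}+\big(1+\tfrac12|b|^2+|\Div b|\big)m
\le Am^{1-\al}.
\]
As $\al<1$, this says that $\min m\ge\delta$.
\end{proof}

The next lemma does not involve the system. We write
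$\osc w:=\max w-\min w$.

\begin{lem}\label{lem:gradient}
Let $K>0$. If $w\in C^2(\T^d)$ satisfies $|\Del w|\le K(1+|Dw|^2)$, then
$|Dw|\le e^{K\osc w}$.
\end{lem}

\begin{proof}
Set $L:=e^{K\osc w}$ and $\omega(r):=K^{-1}\log(1+KLr)$ for $r\ge0$, so that
\[
\omega'=Le^{-K\omega},\qquad \omega''=-K(\omega')^2 .
\]
Regard $w$ as a periodic function on $\R^d$. Since $\omega(0)=0$ and
$\omega'(0)=L$, it is enough to show that
\[
\Phi(x,y):=w(x)-w(y)-\omega(|x-y|)\le0\qquad\text{for all }x,y\in\R^d .
\]
Suppose not. Since $w$ is periodic and $\omega(r)\to\infty$ as $r\to\infty$,
the function $\Phi$ attains a positive maximum at some $(x,y)$. Then
$r:=|x-y|>0$ and $\omega(r)<\osc w$, so that $s:=\omega'(r)>1$.

Choose an orthonormal basis with $e_1=(x-y)/r$. The first-order conditions at
$(x,y)$ give $Dw(x)=Dw(y)=se_1$. The second derivatives of $\Phi$ in the
directions $(e_1,-e_1)$ and $(e_i,e_i)$, $i\ge2$, are non-positive, that is,
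\[
w_{e_1e_1}(x)-w_{e_1e_1}(y)\le4\omega''(r)=-4Ks^2,\qquad
w_{e_ie_i}(x)-w_{e_ie_i}(y)\le0 .
\]
Adding these inequalities and using the hypothesis, we get
\[
4Ks^2\le\Del w(y)-\Del w(x)\le2K(1+s^2),
\]
which contradicts $s>1$.
\end{proof}

\begin{prop}\label{prop:C1}
There is a constant $C_0$ such that every classical solution of
\eqref{HJl}--\eqref{FPl} satisfies $\|u\|_{C^1}+\|m\|_{C^1}\le C_0$.
\end{prop}

\begin{proof}
By \eqref{HJl} and Proposition \ref{prop:lower}, we have $|u|\le M$ and
$|\Del u|\le C(1+|Du|^2)$. Lemma \ref{lem:gradient} gives $|Du|\le C$, and
hence also $|\Del u|\le C$.

Let $N:=\max m$. Then $N\ge1$, so $m^{1-\al}\le N$. Since $m\ge\delta$,
equation \eqref{expanded} yields $|\Del m|\le C(N+|Dm|)$. Thus $w:=m/N$
satisfies
\[
0<w\le1,\qquad |\Del w|\le C(1+|Dw|)\le2C(1+|Dw|^2),
\]
and Lemma \ref{lem:gradient} gives $|Dw|\le L:=e^{2C}$. As $\max w=1$, we have
$w\ge\frac12$ on a ball of radius $\frac1{2L}\le\frac12$. If $\kappa$ denotes
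the volume of this ball, then
\[
\frac1N=\int_{\T^d}w\,dx\ge\frac\kappa2 .
\]
Consequently, $m\le2/\kappa$ and $|Dm|\le 2L/\kappa$.
\end{proof}

\begin{rem}
The proof of Proposition \ref{prop:lower} uses that the Hessian of the
Hamiltonian in the momentum variable is a multiple of the identity. Otherwise,
\eqref{expanded} would contain second derivatives of $u$ that \eqref{HJl} does
not control pointwise. In particular, the argument does not replace the
estimates of \cite{EG} for non-quadratic Hamiltonians.
\end{rem}

\section{Existence by a Fixed Point Argument}\label{sec:exist}

Fix $p\in(d,\infty)$. All function spaces in this section are over $\T^d$.
We use the following textbook facts.

\begin{itemize}
\item[(F1)] For each integer $k\ge0$, the operator
$1-\Del:W^{k+2,p}\to W^{k,p}$ is an isomorphism, and $W^{k+2,p}$ embeds
compactly in $C^{k+1}$. For $k\ge1$, the space $W^{k,p}$ is stable under
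products and under composition with smooth functions. See
\cite[Chapters 7 and 9]{GT} for the underlying estimates.
\item[(F2)] (Leray--Schauder alternative, \cite[\S6]{GD}.) Let $\Omega$ be an
open subset of a Banach space $X$, and let $z_0\in\Omega$. Let
$T:\overline\Omega\to X$ be continuous with relatively compact image. If
$z\ne\lam T(z)+(1-\lam)z_0$ for all $z\in\partial\Omega$ and $0<\lam<1$, then
$T$ has a fixed point in $\overline\Omega$.
\end{itemize}

We take $X:=C^1\times C^1$, $z_0:=(0,1)$, and
\[
\Omega:=\big\{(u,m)\in X:\ \|u\|_{C^1}+\|m\|_{C^1}<C_0+2,\ \ \min m>\delta/2\big\}.
\]
This set is open, and it contains $z_0$ because $\delta\le1$. For
$(u,m)\in\overline\Omega$, define $T(u,m):=(v,n)$ by solving, one after the
other, the linear equations
\begin{align}
v-\Del v&=V(x,m)-\frac{|Du|^2}{2m^\al}-b\cdot Du,\label{Tv}\\
n-\Del n&=1+\Div\big(m^{1-\al}Dv+mb\big).\label{Tn}
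\end{align}
Note that \eqref{Tn} contains the new function $v$ rather than $u$. This is
what makes $T$ compact.

\begin{lem}\label{lem:compact}
The map $T:\overline\Omega\to X$ is well defined and continuous, and its image
is relatively compact.
\end{lem}

\begin{proof}
On $\overline\Omega$ we have $\delta/2\le m\le C_0+2$. Hence the right-hand
side of \eqref{Tv}, as an element of $C^0$, and $m^{1-\al}$, as an element of
$C^1$, are bounded and continuous functions of $(u,m)\in\overline\Omega$. By
(F1), the same is true of $v\in W^{2,p}$, then of
$m^{1-\al}Dv+mb\in W^{1,p}$, and then of $n\in W^{2,p}$. It remains to recall
that $W^{2,p}$ embeds compactly in $C^1$.
\end{proof}

\begin{lem}\label{lem:smooth}
If $(u,m)\in\overline\Omega$ and $(u,m)=\lam T(u,m)+(1-\lam)z_0$ for some
$0<\lam\le1$, then $(u,m)$ is a $C^\infty$ solution of
\eqref{HJl}--\eqref{FPl}.
\end{lem}

\begin{proof}
We have $u=\lam v$ and $m=\lam n+1-\lam$. So $u,m\in W^{2,p}$, and multiplying
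\eqref{Tv}--\eqref{Tn} by $\lam$ gives \eqref{HJl}--\eqref{FPl}. Suppose that
$u,m\in W^{k+1,p}$ for some $k\ge1$, and recall that $m\ge\delta/2$. By
\eqref{HJl} and (F1), $u-\Del u\in W^{k,p}$, so $u\in W^{k+2,p}$. Then
$m^{1-\al}Du+\lam mb\in W^{k+1,p}$, and \eqref{FPl} gives $m\in W^{k+2,p}$. By
induction, $u$ and $m$ are smooth.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:main}}]
Let $z\in\overline\Omega$ satisfy $z=\lam T(z)+(1-\lam)z_0$ with $0<\lam<1$. By
Lemma \ref{lem:smooth}, Propositions \ref{prop:lower} and \ref{prop:C1} apply
to $z$. They show that $z\in\Omega$, so $z\notin\partial\Omega$. By Lemma
\ref{lem:compact} and (F2), $T$ has a fixed point. By Lemma \ref{lem:smooth}
with $\lam=1$, this fixed point is a smooth solution of \eqref{HJ}--\eqref{FP},
and $m\ge\delta/2>0$. Uniqueness is Proposition \ref{prop:unique} below.
\end{proof}

\appendix
\section{Uniqueness}\label{sec:unique}

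We follow the monotonicity argument of Lasry and Lions \cite{LL}, which Lions
adapted to congestion in \cite{Lions}; see also \cite[Appendix A]{GM}. Instead
of differentiating along the segment between two solutions, as in \cite{GM},
we write the relevant integrand as a sum of non-negative terms.

\begin{prop}\label{prop:unique}
If $V$ is non-decreasing in $m$, then any two classical solutions $(u_0,m_0)$
and $(u_1,m_1)$ of \eqref{HJ}--\eqref{FP} coincide.
\end{prop}

\begin{proof}
Multiply the difference of the two equations \eqref{FP} by $u_0-u_1$, and the
difference of the two equations \eqref{HJ} by $m_0-m_1$. Subtract and integrate
by parts. The linear terms cancel, and we are left with
\begin{equation}\label{LLid}
\int_{\T^d}Q\,dx+\int_{\T^d}\big(V(x,m_0)-V(x,m_1)\big)(m_0-m_1)\,dx=0,
\end{equation}
where
\[
Q:=\big(m_0^{1-\al}Du_0-m_1^{1-\al}Du_1\big)\cdot D(u_0-u_1)
-\Big(\frac{|Du_0|^2}{2m_0^\al}-\frac{|Du_1|^2}{2m_1^\al}\Big)(m_0-m_1).
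\]
Put $\theta:=\al/2$, $q_i:=m_i^{-\theta}Du_i$ and
$S:=m_0^{1-\theta}m_1^\theta+m_0^\theta m_1^{1-\theta}>0$. Then
\begin{align*}
2Q&=(m_0+m_1)\big(|q_0|^2+|q_1|^2\big)-2S\,q_0\cdot q_1\\
&=S|q_0-q_1|^2
+\big(m_0^\theta-m_1^\theta\big)\big(m_0^{1-\theta}-m_1^{1-\theta}\big)
\big(|q_0|^2+|q_1|^2\big).
\end{align*}
Both terms in the last line are non-negative, and so is the second integrand in
\eqref{LLid}. Hence all three vanish identically. In particular, $q_0=q_1$, and
at each point either $m_0^\theta=m_1^\theta$ or $q_0=q_1=0$. In both cases,
\[
Du_0=Du_1\qquad\text{and}\qquad m_0^{-\al}Du_0=m_1^{-\al}Du_1 .
\]

If $V$ is strictly increasing in $m$, then \eqref{LLid} already gives
$m_0=m_1$. In general, $m_0$ and $m_1$ solve the same linear equation
$m-\Del m-\Div(mB)=1$, with $B:=m_0^{-\al}Du_0+b$. Let $h:=\max(m_0/m_1)$. The
function $f:=m_0-hm_1$ has maximum value $0$, and at a maximum point
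\[
1-h=f-\Del f-\Div(fB)=-\Del f\ge0 .
\]
Thus $m_0\le m_1$, and $m_0=m_1$ by symmetry.

Finally, since $m_0=m_1$ and $Du_0=Du_1$, equation \eqref{HJ} gives $u_0=u_1$.
\end{proof}

\end{document}
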